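# Exact transverse correlations in current-carrying steady states of the anisotropic $XY$ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-distance transverse spin correlations in the steady state left behind by a magnetization domain wall of arbitrary height $m_0$ in the anisotropic $XY$ chain. Because this state breaks reflection symmetry, the correlations are Pfaffians whose matrix symbol has both jumps and zeros. For every noncritical field we derive their leading asymptotics in closed form, including sign, amplitude and phase. The formula applies to all stationary Gaussian states with occupations of Fisher-Hartwig type. At zero field the decay is $(1+\gamma)^{-n}$ with no power-law factor, the wavelength is exactly $2/m_0$, and the anisotropy $\gamma$ shifts the phase by $\arctan(\gamma\cot\pi m_0)$. In a field the power-law factor is $1$, $n^{-1/2}$ or $n^{-1}$, and the ordered phase generically shows additional, field-dependent wavelengths.

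## I. INTRODUCTION

Cold-atom experiments can resolve the coherence that develops as a one-dimensional gas expands [1]. The simplest model of such an expansion is a melting domain wall in the $XX$ chain [2]. A wall separating magnetizations $\pm m_0$ leaves behind a current-carrying state whose transverse correlations are those of the ground state multiplied by $\cos(\pi m_0n)$ [3,4].

Lancaster [5] asked how this picture changes under the anisotropic Hamiltonian
$$
\hat H=-\sum_j\left[(1+\gamma)\hat S^x_j\hat S^x_{j+1}+(1-\gamma)\hat S^y_j\hat S^y_{j+1}\right]+h\sum_j\hat S^z_j ,\tag{1}
$$
written here with unit exchange coupling. For the maximal wall $m_0=\frac12$ the correlation reduces to a scalar Toeplitz determinant, which he evaluated asymptotically at $\gamma=h=1$. For smaller walls he evaluated the Pfaffian numerically and reported exponential decay with a wavelength that varies weakly with $\gamma$. Related gapped chains were considered in Ref. [6].

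The obstacle at $m_0<\frac12$ is that the Pfaffian no longer reduces to a scalar determinant, as it does in reflection-symmetric states [7–9]. For the two-temperature steady state of Aschbacher and Pillet [10], Aschbacher and Barbaroux proved an exponential upper bound [11]. Kormos obtained the correlation length of Ising steady states from Szegő's lemma [12], and Chen and Doyon studied such states in the Ising field theory [13]. The block Toeplitz theorem of Basor, Ehrhardt and Virtanen [14] allows jump exponents with $|\mathrm{Re}\,\beta|<\frac12$, excludes zeros, and leaves the amplitude as an operator determinant. The domain-wall symbol has $|\beta|=\frac12$ and, in the ordered phase, zeros as well.

The goal of this paper is the complete leading asymptotics of $\mathcal C_n^{\alpha\alpha}=\langle\hat S_0^\alpha\hat S_n^\alpha\rangle$, $\alpha=x,y$, without reflection symmetry. The general result is Eq. (14), and its zero-field form for the domain wall is Eq. (24). The derivation uses the scalar theory of Deift, Its and Krasovsky [15] and Widom's theory of smooth block symbols [16]. Handling Toeplitz minors through averages of power sums is an idea of Bump and Diaconis [17]. The amplitudes we find have the same structure as Iorgov's spin form factors [18], although we do not use form factors.

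Section II describes the stationary states. Section III states and proves the asymptotic formula, Sec. IV applies it to the domain wall, and Sec. V summarizes. The long-time limit and a uniform estimate are proved in the appendices.

## II. MODEL

We take $0<\gamma<1$ and $h\ge0$ with $h\neq1$. We write $z=e^{ik}$, $x=\cos k$ and $\tilde f(z)=f(1/z)$. The Fourier coefficients of $f$ are $f_m$, its even and odd parts are $f_{e,o}=(f\pm\tilde f)/2$, and $f_\pm$ contain its positive and negative powers of $z$. Toeplitz determinants are $D_n[f]=\det(f_{j-l})_{j,l=0}^{n-1}$.

### A. Stationary states of the $XY$ chain

In terms of the Jordan-Wigner operators $A_j=c_j^\dagger+c_j$ and $B_j=c_j^\dagger-c_j$ [19],
$$
\hat H=-\tfrac12\sum_{j,l}B_j\,p_{j-l}A_l,\qquad p=\cos k-h-i\gamma\sin k=Ee^{i\psi},\tag{2}
$$
where $E(k)>0$ is the quasiparticle energy. A translation-invariant Gaussian state with quasiparticle occupations $n_k$ is specified by $\lambda(k)=1-2n_{-k}$. Its contractions are
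$$
\langle B_jA_l\rangle=(\lambda_ee^{i\psi})_{j-l},\qquad
\langle A_jA_l\rangle=-\langle B_jB_l\rangle=\delta_{jl}+(\lambda_o)_{j-l}.\tag{3}
$$

Both correlations have the form $4\mathcal C_n=\langle\prod_{j=0}^{n-1}B_j'A_j'\rangle$, with $(B_j',A_j')=(B_j,A_{j+1})$ for $xx$ and $(B_{j+1},A_j)$ for $yy$. They are therefore Pfaffians in which $\langle B'_jA'_l\rangle=(\lambda_ew)_{j-l}$, where $w=ze^{i\psi}$ for $xx$ and $w=z^{-1}e^{i\psi}$ for $yy$. Squaring gives
$$
(4\mathcal C_n)^2=(-1)^nD_n[\Phi],\qquad \Phi=\lambda_o+\lambda_eN,\qquad N=\begin{pmatrix}0&w\\ w^{-1}&0\end{pmatrix}.\tag{4}
$$
The eigenvalues of $\Phi$ are $\lambda$ and $-\tilde\lambda$. We use the same Pfaffian to define $\mathcal C_n$ for complex $\lambda$.

Let $R=\sqrt{h^2+\gamma^2-1}$, which may be imaginary, and define:

| | $a$ | $b$ | $c$ | $\ell$ for $xx$ | $\ell$ for $yy$ |
|---|---|---|---|---|---|
| $h<1$ | $\frac{h-R}{1+\gamma}$ | $\frac{h+R}{1+\gamma}$ | $\frac{1+\gamma}2$ | $0$ | $-2$ |
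| $h>1$ | $\frac{1-\gamma}{h+R}$ | $\frac{1+\gamma}{h+R}$ | $\frac{h+R}2$ | $1$ | $-1$ |

Then $|a|,|b|<1$. Factoring $p$ gives
$$
E=c\,r\tilde r,\quad r=\sqrt{(1-az)(1-bz)},\quad w=(-z)^\ell e^{\chi},\quad
\chi_+=\tfrac12\left[\ln(1-az)\pm\ln(1-bz)\right],\tag{5}
$$
where $\chi$ is odd and the upper sign applies for $h<1$.

### B. Steady state generated by a domain wall

As in Refs. [2,5], the left and right half-chains start in $XX$ Fermi seas with Fermi momenta $k^\pm=\frac\pi2\pm\phi$, where $\phi=\pi m_0$. Let $s_L=\mathrm{sgn}(k^+-|k|)$ and $s_R=\mathrm{sgn}(k^--|k|)$. Appendix A shows that the long-time limit is the state (3) with
$$
\lambda(k)=\frac{\cos k-h}{E}\,s(k),\qquad
s=\begin{cases}s_R,&\partial_kE>0,\\ s_L,&\partial_kE<0.\end{cases}\tag{6}
$$
Here $E\,\partial_kE=\sin k\,[h-(1-\gamma^2)\cos k]$. The spin current is
$$
\mathcal J=\int_{k^-}^{k^+}\frac{dk}{2\pi}\,\sin k\;\mathrm{sgn}\!\left[(1-\gamma^2)\cos k-h\right]\frac{\cos k-h}{E}.\tag{7}
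$$

Selecting the reservoir by the group velocity is the standard rule [10,12]. Reference [5] selects it by the sign of $k$. The two prescriptions disagree on modes with $(1-\gamma^2)\cos k<h<\cos k$, so the steady state of Ref. [5] must be replaced by Eq. (6) when $0<h<\sin\phi$. For all other fields they coincide.

## III. TRANSVERSE CORRELATIONS WITHOUT REFLECTION SYMMETRY

### A. Asymptotic formula

We consider any symbol of the form
$$
\lambda=(-z)^qe^{V(z)}\prod_j\left(1-\frac z{z_j}\right)^{\alpha_j+\beta_j}\left(1-\frac{z_j}z\right)^{\alpha_j-\beta_j}.\tag{8}
$$
Here $q$ is an integer, $V$ is analytic near the unit circle, the $z_j=e^{ik_j}$ are finitely many distinct singular points, $\alpha_j\ge0$, and $-\frac12\le\beta_j\le\frac12$.

We call Eq. (8) a *representation* of $\lambda$. The only freedom is the sign of each $\beta_j=\pm\frac12$. Raising such a $\beta_j$ lowers $q$ by one and multiplies $e^{V_0}$ by $z_j$. All representations share the scale
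$$
d_n=e^{-n/\xi}n^{-\eta},\qquad \xi^{-1}=-\mathrm{Re}\,V_0,\qquad\eta=\sum_j(\beta_j^2-\alpha_j^2).
$$
With $G$ the Barnes function, the Fisher-Hartwig term of a representation is
$$
\begin{aligned}
\mathcal D_n={}&e^{nV_0+\sum_{m>0}mV_mV_{-m}}\,n^{-\eta}\prod_{i\ne j}\left(1-\frac{z_j}{z_i}\right)^{-(\alpha_i+\beta_i)(\alpha_j-\beta_j)}\\
&\times\prod_je^{-(\alpha_j-\beta_j)V_+(z_j)-(\alpha_j+\beta_j)V_-(z_j)}\frac{G(1+\alpha_j+\beta_j)G(1+\alpha_j-\beta_j)}{G(1+2\alpha_j)} .
\end{aligned}\tag{9}
$$
For every integer $q$,
$$
D_n[(-z)^{-q}\lambda]=\sum_{\text{representations with this }q}\mathcal D_n+o(d_n).\tag{10}
$$
When the sum is not empty, this is Theorem 1.13 of Ref. [15]. The empty case is treated in Appendix B.

Let $L_m$, $m\neq0$, be the Fourier coefficients of the logarithm of Eq. (8) without the factor $(-z)^q$:
$$
L_{\pm m}=V_{\pm m}-\frac1m\sum_j(\alpha_j\pm\beta_j)z_j^{\mp m}\qquad(m>0).
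$$
On analytic functions $g$ we define the functional
$$
\nu(g)=q\,g_0+\sum_{m\neq0}mL_mg_{-m}.\tag{11}
$$
For smooth $\lambda$ it equals $\frac1{2\pi i}\oint g\,d\ln\lambda$.

With primes denoting values at $k'$, we also introduce
$$
\Lambda(k,k')=EE'+(x-h)(x'-h)+\gamma^2(1-xx'),\qquad K=\frac{2\Lambda}{\gamma R},\tag{12}
$$
$$
\cosh\omega(k)=\frac{h-(1-\gamma^2)x}{\gamma R},\qquad\sinh\omega(k)=\frac{\sqrt{1-\gamma^2}\,E}{\gamma R}.\tag{13}
$$
Each representation then determines the two numbers
$$
\Gamma=\exp\left[-\tfrac12(\nu\otimes\nu)(\ln K)\right],\qquad\theta=\nu(\omega).
$$

**Main result.** *For every symbol (8), as $n\to\infty$,*
$$
\boxed{\begin{aligned}
4\mathcal C_n^{xx}&=\mathcal A_+{\sum}'\,\mathcal D_n\,\Gamma\cosh^2\frac\theta2+o(d_n),\\
4\mathcal C_n^{yy}&=\mathcal A_-{\sum}'\,\mathcal D_n\,\Gamma\sinh^2\frac\theta2+o(d_n),
\end{aligned}\qquad
\mathcal A_\pm=\frac{2\left(\gamma^2|1-h^2|\right)^{1/4}}{1\pm\gamma}.}\tag{14}
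$$
*The sums run over all representations with $q$ even if $h<1$, and with $q$ odd if $h>1$. At $R=0$, and also at $\gamma=1$, the formula holds with each term replaced by its limit at fixed $\lambda$.*

Imaginary $R$ occurs only for $h<1$. There $q$ is even, and Eq. (14) does not depend on the choice of branches.

Suppose that $\lambda$ is a constant multiple of a real function and that $|\lambda|$ is even. Then $V$ is even, and the $\alpha_j$ cancel from $\nu(g)$ for even $g$. This leaves
$$
q=-\sum_j\beta_j,\qquad\theta=-\sum_j\beta_j\,\omega(k_j),\qquad\Gamma=\prod_{i,j}K(k_i,k_j)^{-\beta_i\beta_j/2}.\tag{15}
$$

The proof has three steps. We first show that each representation contributes $\mathcal D_n$ times a universal factor. We then find this factor up to one function of $\theta$, and finally fix that function using symbols for which the Pfaffian is scalar.

### B. Reduction to scalar determinants

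The contraction of two distinct operators $X,Y$ in the string equals $\int\frac{dk}{2\pi}\lambda\,(f_Xg_Y-g_Xf_Y)$, where
$$
(f,g)=\left(\tfrac12z^{-j},\,-z^j\right)\ \text{for }B_j',\qquad(f,g)=\left(\tfrac12z^{-j}\tilde w,\,z^jw\right)\ \text{for }A_j' .
$$
De Bruijn's identity [20] writes the Pfaffian as $1/n!$ times the integral, over $n$ points $t_1,\dots,t_n$ of the circle, of $\prod_i\lambda(t_i)\det[f_X(t_i),g_X(t_i)]$. Extracting the Vandermonde matrices $(t_i^{\,j})$ and $(t_i^{-j})$ from this determinant gives the exact formula
$$
4\mathcal C_n=\Big\langle F_n\prod_i\lambda(t_i)\Big\rangle_{\rm CUE},\qquad F_n=\det\frac{w(Z)+w(\tilde Z)}2 .\tag{16}
$$
The average is over the eigenvalues of a Haar unitary matrix. The matrices $Z$ and $\tilde Z$ are the companion matrices of $\prod(z-t_i)$ and $\prod(z-1/t_i)$.

Equation (16) shows that $\mathcal C_n$ is unchanged by $\lambda\to\tilde\lambda$. It also shows that $4\mathcal C_n=D_n[\lambda]$ when $w=1$.

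We now hold $\lambda$ fixed and let $(a,b)$ in Eq. (5) range over the complex bidisk $|a|,|b|<1$. Put $\zeta=\prod(-t_i)$ and $P_m=\sum t_i^m$. Then
$$
F_n=\zeta^\ell e^{\sum_m\chi_mP_m}\det\tfrac12\left[1+w(\tilde Z)w(Z)^{-1}\right].
$$

To any fixed order in $a$ and $b$, the functions $w^{\pm1}$ are Laurent polynomials. The matrices $Z^{\pm1}$ and $\tilde Z^{\pm1}$ are shifts except in their first or last row. Hence all rows of $w(\tilde Z)w(Z)^{-1}$ beyond a fixed distance from the two ends are rows of the identity. The determinant reduces to a principal minor of fixed size.

The entries of this minor are sums over paths of bounded length, so they involve only the first few and last few coefficients of the two polynomials. By Newton's identities, these are polynomials in the $P_m$ that do not depend on $n$. They carry an extra factor $\zeta^{\pm1}$ exactly when a step jumps from one end to the other. Each term of the minor contains equally many jumps in the two directions. For large $n$, every Taylor coefficient of $F_n$ is therefore a finite sum
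$$
\sum_{q\equiv\ell\ (\mathrm{mod}\ 2)}\zeta^{-q}\,\Pi_q(P),
$$
with polynomials $\Pi_q$ independent of $n$.

For a trigonometric polynomial $U$ with $U_0=0$, the average of $\zeta^{-q}\Pi_q(P)\prod\lambda(t_i)$ equals $\Pi_q(\partial/\partial U_m)D_n[(-z)^{-q}\lambda e^U]$ at $U=0$. Replacing $V$ by $V+U$ multiplies Eq. (9) by
$$
\exp\Big[\sum_{m\ne0}|m|U_mL_{-m}+\sum_{m>0}mU_mU_{-m}\Big].
$$
Appendix B shows that $D_n[(-z)^{-q}\lambda e^U]/d_n$ is bounded locally uniformly in $U$. By Vitali's theorem, Eq. (10) may then be differentiated in $U$. We obtain, for each Taylor coefficient in $(a,b)$,
$$
4\mathcal C_n={\sum}'\,\mathcal D_n\,\tau_q(L;a,b)+o(d_n).\tag{17}
$$
Here $\tau_q$ is a power series in $a$ and $b$. Each of its coefficients is a polynomial in finitely many $L_m$, and these polynomials are *the same for all symbols*.

Appendix B also shows that $\mathcal C_n/d_n$ is bounded locally uniformly in the bidisk. Equation (17) therefore holds pointwise whenever the series $\tau_q$ converge there. For a symbol without singularities there is a single term, and the same bound implies that its series converges.

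### C. Dependence on the symbol

Take $\lambda=(-z)^qe^V$, where $V$ is a trigonometric polynomial with $V_0=0$. The determinant of $\Phi$ has winding number zero. The Szegő-Widom theorem [16] and Eq. (4) give
$$
\tau_q^2\,e^{2\sum_{m>0} mV_mV_{-m}}=\mathcal E\equiv\det T(\Phi)T(\Phi^{-1}),
$$
with $T$ the semi-infinite Toeplitz operator. In particular, $\tau_q$ is locally bounded in $(V,a,b)$. Its Taylor coefficients are polynomials in $V$, so it is jointly holomorphic.

Where $\mathcal E\neq0$ there are Wiener-Hopf factorizations $\Phi^{-1}=u_+u_-=v_-v_+$. Widom's variational formula [16] states that
$$
\delta\ln\mathcal E=\frac i{2\pi}\oint\mathrm{tr}\left[\left(\partial_zu_+\,u_--\partial_zv_-\,v_+\right)\delta\Phi\right]dz .\tag{18}
$$

For complex $(a,b)$ we define $E$ by Eq. (5) with $c=1$. A variation $\delta V$ gives $\delta\Phi=X\Phi$ with $X=\delta V_e+\rho EN$, where $\rho=\delta V_o/E$ is odd. We restrict to variations with
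$$
\int\delta V\,\frac{\sin k}E\,dk=0,\tag{19}
$$
so that $\rho_{\pm1}=0$. By Eq. (5), the entries of $EN$ contain only powers of $z$ between $-2$ and $2$. Thus $X=X^++X^-$, where
$$
X^\pm=(\delta V_e)_\pm+\rho_\pm EN
$$
are analytic inside and outside the circle, respectively. Both commute with $\Phi$.

By analyticity, the integrand of Eq. (18) reduces to $\mathrm{tr}[\partial_zu_+u_+^{-1}X^--\partial_zv_-v_-^{-1}X^+]$. We next use
$$
-\Phi^{-1}\partial_z\Phi=\partial_zu_+\,u_+^{-1}+\Phi^{-1}u_-^{-1}\partial_zu_-\,\Phi .
$$
Since $X^-$ commutes with $\Phi$, the last term contributes nothing to the trace against $X^-$ after integration. The same argument applies to $v_\pm$ and $X^+$. Hence
$$
\delta\ln\mathcal E=-\frac1{2\pi i}\oint\mathrm{tr}\left[(X^+-X^-)\Phi^{-1}d\Phi\right]
=-2\,\nu\left[(\delta V_e)_+-(\delta V_e)_-+E(\rho_+-\rho_-)\right].
$$
In the last step the two eigenvalues contribute equally, by $k\to-k$. Subtracting $\delta\sum mV_mV_{-m}=-\nu(\delta V_+-\delta V_-)$ leaves
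$$
\delta\ln\tau_q=-\nu\left[E(\rho_+-\rho_-)-(\delta V_o)_++(\delta V_o)_-\right].\tag{20}
$$

To evaluate the bracket, write $\Lambda=EE'+B$, where $B(x,x')$ is the polar form of the quadratic polynomial $E^2(x)$. This also defines $\Lambda$ for complex $(a,b)$. We have
$$
B-E^2=(x'-x)E\,\partial_xE,\qquad E'^2-B=(x'-x)E'\partial_{x'}E',\qquad\partial_{x'}\Lambda=E(\partial_xE+\partial_{x'}E').
$$
These relations give
$$
\partial_{x'}\ln\Lambda=\frac{E'-E}{E'(x'-x)} .
$$
The right side is regular and $\Lambda(k,k)=2E^2$, so $\ln\Lambda$ is analytic.

For any odd function, $(\rho_+-\rho_-)(k)=i\,\mathrm{PV}\!\int\frac{dk'}{2\pi}\frac{\rho(k')\sin k'}{x'-x}$. The bracket in Eq. (20) is therefore
$$
i\int\frac{dk'}{2\pi}\,\delta V(k')\,\partial_{k'}\ln\Lambda=\delta\nu\left[\ln\Lambda(k,\cdot)\right].
$$
Thus $\delta\ln\tau_q=\delta\ln\Gamma$. By continuity, $\tau_q/\Gamma$ is constant along all variations (19), including at zeros of $\tau_q$.

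For physical parameters, $\partial_k\omega=\sqrt{1-\gamma^2}\sin k/E$, so Eq. (19) is the condition $\delta\theta=0$. We conclude that
$$
\tau_q=\Gamma\,H_q(\theta),\qquad H_{-q}(-\theta)=H_q(\theta),\tag{21}
$$
for some entire functions $H_q$. The second relation expresses invariance under $\lambda\to\tilde\lambda$.

Equation (21) extends to singular symbols. Truncate the bounded sequence $L_m$ at $|m|\le M$. Near any point of the bidisk, the truncated value of $\tau_q/\Gamma$ equals its value at a monomial $V=s_Mz^m$, with $m$ fixed and $s_M$ chosen to match the linear functional in Eq. (19). Here $\Gamma$ is computed with $\Lambda$ in place of $K$, which changes it by a factor independent of $L$.

The Fourier coefficients of $\sin k/E$ and $\ln\Lambda$ decay exponentially. Hence $s_M$ and $\Gamma$ converge locally uniformly as $M\to\infty$, and so does the truncated $\tau_q$. Each of its Taylor coefficients is eventually constant in $M$. The series $\tau_q(L;a,b)$ therefore converges in the bidisk, and Eqs. (17) and (21) hold for every symbol (8).

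### D. Amplitudes

It remains to show that $H_q=H$, where $H=\mathcal A_+\cosh^2\frac\theta2$ for $xx$ and $H=\mathcal A_-\sinh^2\frac\theta2$ for $yy$. We may assume $R\neq0$, since the limiting cases follow from the holomorphy of $\tau_q$.

Consider the even symbol
$$
\lambda=\prod_{j=1}^{M}(2x_j-2x),\qquad x_j=\cos k_j,\quad 0<k_j<\pi,
$$
with $k_1,\dots,k_M,\pi$ rationally independent and $M\equiv\ell\pmod2$. Since $\lambda_o=0$, we have $4\mathcal C_n=D_n[\lambda w]$. We compare the nonoscillating part of Eq. (17) with that of Eq. (10) applied to $\lambda w$.

Here $d_n=1$. The nonoscillating representations have the same exponent $\beta=-\epsilon_j/2$ at $k_j$ and $-k_j$, with $\epsilon_j=\pm1$. For these,
$$
q=\sum_j\epsilon_j,\qquad\theta=\sum_j\epsilon_j\omega_j,\qquad
\mathcal D_n=\prod_{i<j,\ \epsilon_i\ne\epsilon_j}(2x_i-2x_j)^{-2},\qquad
\Gamma=\prod_jK_{jj}^{-1/2}\prod_{i<j}K_{ij}^{-\epsilon_i\epsilon_j}.
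$$
For $\lambda w$, only $q=-\ell$ contributes. Its term $\mathcal D_n$ acquires the factor $S\prod_jy_j^{-\epsilon_j}$, where
$$
y=e^{\chi_++\tilde\chi_+},\qquad S=[(1-a^2)(1-b^2)]^{1/4}(1-ab)^{\pm1/2},
$$
with the sign of Eq. (5).

With $\mu=4\gamma R/(1-\gamma^2)$, Eqs. (12) and (13) give
$$
K_{ij}=\mu\sinh^2\frac{\omega_i+\omega_j}2,\qquad (2x_i-2x_j)^2=\mu K_{ij}\sinh^2\frac{\omega_i-\omega_j}2 .
$$
Multiplying the two nonoscillating parts by $\prod_jK_{jj}^{1/2}\prod_{i<j}(2x_i-2x_j)^2$, we find
$$
\sum_{\epsilon}H_q(\theta)\prod_{i<j}\mu\sinh^2\frac{\epsilon_i\omega_i-\epsilon_j\omega_j}2
=S\sum_{\epsilon:\,q=-\ell}\ \prod_j\frac{2E_jy_j^{-\epsilon_j}}{\sqrt{\gamma R}}\prod_{i<j,\ \epsilon_i=\epsilon_j}(2x_i-2x_j)^2 .\tag{22}
$$
In both phases $Ey^{\pm1}$ are polynomials in $x$. The right side is thus a polynomial in the $\cosh\omega_j$, and Eq. (22) extends to all complex $\omega_j$.

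*The case $h>1$, $M=1$.* Here $S=(h^2-1)^{1/4}R^{-1/2}$, and
$$
Ey=c|1-az|^2=\frac{2\gamma R}{1+\gamma}\cosh^2\frac\omega2,\qquad
\frac Ey=c|1-bz|^2=\frac{2\gamma R}{1-\gamma}\sinh^2\frac\omega2 .
$$
The left side of Eq. (22) is $2H_1(\omega)$, so $H_{\pm1}=H$.

*The case $h<1$, $M=2$.* Here $S=\mathcal A_+$ and $y=E/c$. Put $\omega_\pm=(\omega_1\pm\omega_2)/2$. Equation (22) becomes
$$
H_2(2\omega_+)\sinh^2\omega_-+H_0(2\omega_-)\sinh^2\omega_+=
\begin{cases}\frac12\mathcal A_+(\sinh^2\omega_1+\sinh^2\omega_2)&(xx),\\[2pt] 2\mathcal A_-\sinh^2\omega_+\sinh^2\omega_-&(yy).\end{cases}
$$
The choice $H_0=H_2=H$ solves this equation. Separating variables, the general solution is $H_0-H=H-H_2=\kappa\sinh^2(\theta/2)$ with $\kappa$ constant.

To find $\kappa$, take the odd symbol $\lambda=1/z-z=(1-z)(1+1/z)$. The Pfaffian is then independent of $w$ and equals $D_n[\lambda]=[1+(-1)^n]/2$. The nonoscillating representation with even $q$ has $q=0$ and $\mathcal D_n=\frac12$, so it has $\tau_0=1$. For this representation, Eq. (15) gives
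$$
\theta=\tfrac12[\omega(\pi)-\omega(0)],\qquad\cosh\theta=1/\gamma,\qquad\Gamma=[\gamma^2/(1-h^2)]^{1/4}.
$$
These values give $\Gamma H(\theta)=1$ for both $xx$ and $yy$. Hence $\kappa=0$.

*The case $M\ge3$.* Suppose that $H_q=H$ for $|q|<M$. The right side of Eq. (22) is even in $\omega_1$. The left side would also be even if every $H_q$ were replaced by $H$. Their difference,
$$
2\,(H_M-H)\Big(\sum_j\omega_j\Big)\prod_{i<j}\mu\sinh^2\frac{\omega_i-\omega_j}2,
$$
is therefore even in $\omega_1$. It vanishes at $\omega_1=\omega_2$, and so also at $\omega_1=-\omega_2$. This forces $(H_M-H)(\omega_3+\dots+\omega_M)=0$, so $H_{\pm M}=H$. Induction on $M$ completes the proof of Eq. (14).

## IV. CORRELATIONS IN THE DOMAIN-WALL STEADY STATE

The symbol (6) is real, has even modulus, and is of the form (8). Its smooth part is
$$
V_+=-\ln r\quad(h<1),\qquad V_+=\ln\left[1-\big(h-\sqrt{h^2-1}\big)z\right]-\ln r\quad(h>1),
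$$
with $V_-=\tilde V_+$. All amplitudes therefore follow in closed form from Eqs. (9), (14) and (15). The correlation length does not depend on $m_0$:
$$
e^{1/\xi}=1+\gamma\quad(h<1),\qquad e^{1/\xi}=\frac{h+R}{h+\sqrt{h^2-1}}\quad(h>1).\tag{23}
$$

### A. Observables for $h=0$

Let $0<m_0\le\frac12$. The reflected symbol $\tilde\lambda$ has modulus $|\cos k|/E$ and is negative only on $(k^-,k^+)$. It has zeros at $\pm\pi/2$, with $\alpha=\frac12$ and $\beta=0$, and sign changes at $k^\pm$. Hence $\eta=0$.

There are two representations with even $q$, and their contributions are complex conjugates. Take the one with $\beta=\mp\frac12$ at $k^\pm$. Writing $g=(1-\gamma)/(1+\gamma)$, we have $r^2=1+gz^2$ and $e^{V_0}=e^{-i\phi}/(1+\gamma)$. The factors in Eq. (9) are as follows.

- The terms containing $V_\pm$ give $(1-g^2)^{-1/2}(1-g)\,e^{-i\arg(1-ge^{-2i\phi})}$, whose modulus is $\sqrt\gamma$.
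- The product over pairs gives $(4\sin\phi)^{-1/2}e^{i(\pi/2-\phi)}$.
- The Barnes functions give $\mathcal M=G(\frac12)^2G(\frac32)^6\approx0.544$.

The constant phases add up to $\delta=\arctan(\gamma\cot\phi)$.

Let $\varepsilon=E(k^\pm)=\sqrt{\sin^2\phi+\gamma^2\cos^2\phi}$. Then $\Lambda(k^+,k^-)=2\gamma^2$, and Eq. (15) gives $\Gamma=\sqrt{\gamma/\varepsilon}$ and $\cosh\theta=\varepsilon/\gamma$. We arrive at
$$
\boxed{\ \mathcal C_n^{xx,\,yy}=\frac{\mathcal M}4\sqrt{\frac{\gamma}{\varepsilon\sin\phi}}\;\frac{\varepsilon\pm\gamma}{1\pm\gamma}\;(1+\gamma)^{-n}\Big\{\cos\big[\pi m_0n-\arctan(\gamma\cot\pi m_0)\big]+o(1)\Big\},\ }\tag{24}
$$
with the upper signs for $xx$.

The asymptotic wavelength is exactly $2/m_0$ for every $\gamma$. Anisotropy instead displaces all nodes by $\delta/\phi$ sites. For $m_0=0.05$, the value used in Ref. [5], this displacement grows from $0$ to $9$ sites as $\gamma$ goes from $0$ to $1$. Over a few oscillations, such a shift can resemble the change of wavelength reported there. The $xx$ and $yy$ amplitudes are equal only for the maximal wall.

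### B. Observables for $h>0$

Let $0<m_0<\frac12$. Where they exist, define
$$
\vartheta_1=\arcsin h,\qquad\vartheta_2=\arcsin\frac h{1-\gamma^2}.
$$
The singularities of Eq. (6) are located as follows.

- If $h\ge(1-\gamma^2)\sin\phi$, the function $s$ changes sign at $k^-$ and $-k^+$.
- If $h<(1-\gamma^2)\sin\phi$, it changes sign at $-k^-$, $-k^+$ and $\pm(\frac\pi2-\vartheta_2)$.
- If $h<1$, there are also simple zeros at $\pm(\frac\pi2-\vartheta_1)$.

A sign change has $\alpha=0$, $\beta=\pm\frac12$, and a simple zero has $\alpha=\frac12$, $\beta=\pm\frac12$. At $h=\sin\phi$, a zero merges with the sign change at $k^-$ to give $\alpha=\frac12$, $\beta=0$.

Since $\lambda>0$ near $k=\pi$, a representation oscillates as $e^{iQn}$ with $Q=\sum_j\beta_jk_j$ and $|k_j|<\pi$. Equation (14) thus takes the form
$$
\mathcal C_n=e^{-n/\xi}\,n^{-\eta}\Big[\sum_Qa_Q\cos(Qn+\delta_Q)+o(1)\Big].\tag{25}
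$$
Listing the signs allowed by the parity of $q$ gives the following exponents and wave numbers, for both $xx$ and $yy$.

| Field | $\eta$ | Wave numbers $Q$ |
|---|---|---|
| $h=0$ | $0$ | $\phi$ |
| $0<h<(1-\gamma^2)\sin\phi$ | $1$ | $\phi$; $\ \phi\pm(\vartheta_2-\vartheta_1)$; $\ \pi-\vartheta_1-\vartheta_2\pm\phi$; $\ \vartheta_{1,2}$; $\ \pi-\vartheta_{1,2}$ |
| $(1-\gamma^2)\sin\phi\le h<1$, $\ h\ne\sin\phi$ | $\frac12$ | $\phi$; $\ \vartheta_1$; $\ \pi-\vartheta_1$ |
| $h=\sin\phi$ | $0$ | $\phi$ |
| $h>1$ | $\frac12$ | $\phi$ |

The sum in Eq. (25) does not vanish identically if some wave number comes from a single representation with real $\theta\neq0$. In the first, fourth and fifth rows, $Q=\phi$ has this property. In the third row, $Q=\pi-\vartheta_1$ has it. In the second row, $Q=\phi-\vartheta_2+\vartheta_1$ has it unless $\phi=2\vartheta_2-\vartheta_1$ or $\phi=\frac\pi2-\vartheta_1$.

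For these representations, $|\theta|=\frac12|\omega(k^+)-\omega(k^-)|$ when $h<1$, which is nonzero because $\omega$ is strictly monotone on $[0,\pi]$. When $h>1$, $|\theta|=\frac12[\omega(k^+)+\omega(k^-)]>0$. The tabulated exponents are therefore sharp, except possibly on those two surfaces in the second row.

As a check, let $\gamma\to0$ at fixed $h>1$. The factors $\mathcal A_+\Gamma\cosh^2\frac\theta2$ and $\mathcal A_-\Gamma\sinh^2\frac\theta2$ both tend to $\frac12$. The leading term of $4\mathcal C_n$ becomes $\sqrt2\,G(\frac12)^2G(\frac32)^2n^{-1/2}\cos(\pi m_0n)$, which is the known $XX$ result [3].

## V. CONCLUSIONS

Equation (14) gives the transverse correlations of the noncritical $XY$ chain in any stationary Gaussian state with a symbol of the form (8), whether or not the state is reflection symmetric. Each Fisher-Hartwig term of the scalar occupation function is weighted by an explicit factor, and all winding numbers of the appropriate parity contribute.

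For the domain wall, the magnetization jump alone fixes the wavelength when $h=0$, $h=\sin\pi m_0$ or $h>1$. Elsewhere in the ordered phase, the zeros of the symbol and the minimum of the dispersion supply further wavelengths.

We have not treated the critical line $h=1$ for $m_0<\frac12$, where $w$ itself is discontinuous. Nor have we estimated the rate at which the remainders vanish. The formulas hold at fixed parameters and are not uniform when singularities merge, so the crossovers between rows of the table remain open.

## APPENDIX A: LONG-TIME LIMIT OF THE DOMAIN WALL

We use the scattering argument of Ref. [10]. Let $\Psi=(B,A)^T$ and $\mathsf M=\langle\Psi\Psi^\dagger\rangle-1$. Equation (2) gives
$$
\mathsf M(t)=e^{-i\mathsf ht}\mathsf M(0)e^{i\mathsf ht},\qquad\mathsf h=E\begin{pmatrix}0&e^{i\psi}\\e^{-i\psi}&0\end{pmatrix}.
$$
Initially $\mathsf M$ does not couple the half-chains. On $j,l\ge1$ it equals $\sigma^x[(s_R)_{j-l}-(s_R)_{j+l}]$. On the left it has the mirror-image form with $s_L$.

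Let $f$ be a wave packet in the band $\pm E$. Take its Fourier transform to be smooth and supported in an interval where $\partial_kE\ne0$ and $s_L,s_R$ are constant. By nonstationary phase, $f_t=e^{i\mathsf ht}f$ escapes to the right if $\pm\partial_kE>0$, and to the left otherwise. The same is true of $\sigma^xf_t$. The cutoff at the origin and the reflected term then vanish in norm, so
$$
\mathsf M(0)f_t=s_{R,L}\,\sigma^xf_t+o(1),
$$
with the label of the side to which the packet escapes.

Matrix elements of $\sigma^x$ between different bands vanish as $t\to\infty$ by the Riemann-Lebesgue lemma. Within the band $\pm E$, the matrix element is $\pm\cos\psi$. Such packets span a dense subspace and $\|\mathsf M\|\le1$, so $\mathsf M(t)$ converges weakly. The limit has eigenvalues $\lambda$ and $-\tilde\lambda$ on the two bands, with $\lambda$ given by Eq. (6). This is Eq. (3), and Wick's theorem gives the convergence of the spin correlations.

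Finally, $\mathcal J=\mathrm{Im}\langle c_j^\dagger c_{j+1}\rangle=\int_0^\pi\frac{dk}{2\pi}\lambda_o\sin k$, which is Eq. (7).

## APPENDIX B: BOUNDS ON TOEPLITZ MINORS

Rescale $\lambda$ so that $\mathrm{Re}\,V_0=0$. Write $\lambda=(-z)^{q_0}f$ using the representation with all $\beta_j\in(-\frac12,\frac12]$, which has the smallest $q$. By Eq. (9), $|D_n[f]|$ is of exact order $d_n$.

### 1. Orthogonal polynomials

We use the following results from Secs. 3 and 4 of Ref. [15]. For large $n$ there is a unimodular $2\times2$ matrix $Y(z)$, analytic off the circle and at most logarithmically singular at the $z_j$, such that
$$
Y_{\rm in}=Y_{\rm out}\begin{pmatrix}1&z^{-n}f\\0&1\end{pmatrix},\qquad\hat Y\equiv Yz^{-n\sigma^z}\to1\quad(z\to\infty).
$$
The entry $Y_{11}$ is the monic orthogonal polynomial $\varphi_n$ of $f$. Uniformly away from the circle, $Y$ (inside) and $\hat Y$ (outside) equal
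$$
\begin{pmatrix}1+o(1)&O(n^{-2\beta_{\min}-1})\\O(n^{2\beta_{\max}-1})&1+o(1)\end{pmatrix}
$$
times an $n$-independent matrix, which is antidiagonal inside. Consequently $Y^{\pm1}$ and $\hat Y^{\pm1}$ are uniformly bounded on $|z|\le e^{-\epsilon}$ and $|z|\ge e^\epsilon$, respectively. Moreover, $\varphi_n\to0$ inside the disk.

For $m\ge1$, Christoffel's formula (Sec. 2 of Ref. [15]) expresses $D_n[z^mf]/D_n[f]$, up to sign, as the determinant of the first $m$ coefficients of $\varphi_n,\dots,\varphi_{n+m-1}$. This ratio therefore tends to zero. That proves Eq. (10) for $q<q_0$, and reflection proves it for $q$ above the largest allowed value.

### 2. Growth of minors

Let $O=\{0,\dots,n-1\}$, and let $\partial(j)$ be the distance from $j$ to $\{-\frac12,n-\frac12\}$. For a finite set $I$, put $\|I\|=\sum_{j\in I\triangle O}\partial(j)$. We claim that for every $\epsilon>0$ and all large $n$,
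$$
\left|\det(\lambda_{i-j})_{i\in I,\,j\in J}\right|\le C_\epsilon\,d_n\,e^{\epsilon(\|I\|+\|J\|)}.\tag{B1}
$$
A fixed shift of $I$ changes $\|I\|$ to at most $C(1+\|I\|)$, so it suffices to prove this for $f$.

Let $u$ be a Laurent polynomial and $v=fu$. The data $(v_j)_{j\in O}$ and $(u_j)_{j\notin O}$ determine $(u_i)_{i\in O}$ and $(v_i)_{i\notin O}$ through a matrix $\mathcal T$. By the Schur complement formula, the minor of $f$ divided by $D_n[f]$ is, up to sign, the minor of $\mathcal T$ with rows $(O\setminus J)\cup(I\setminus O)$ and columns $(O\setminus I)\cup(J\setminus O)$.

To bound $\mathcal T_{ij}$, take a unit datum at site $j$ and define
$$
g=\sum_{i\ge n}v_iz^{i-n}\quad(|z|<1),\qquad g=-\sum_{i<n}v_iz^{i-n}\quad(|z|>1).
$$
If $j\in O$ is nearer to the right end, add $z^{j-n}$ to $g$ on both sides. The row vector $(u,g)$ has the same jump as $Y$, so $\mathbf r=(u,g)Y^{-1}$ is a Laurent polynomial.

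The singular part of $(u,g)$ at zero and the polynomial part of $(uz^{-n},gz^n)$ at infinity together consist of one monomial. Its exponent is at most $\partial(j)+\frac12$ in modulus. Thus $\mathbf r$ is the corresponding part of that monomial times a row of $Y^{-1}$ or $\hat Y^{-1}$. It follows that $|\mathbf r|\le Ce^{2\epsilon\partial(j)}$ on $|z|=e^{\pm\epsilon}$.

Cauchy's estimates, applied to $(u,g)=\mathbf rY$ on the inner circle and to $(uz^{-n},gz^n)=\mathbf r\hat Y$ on the outer circle, now give
$$
|\mathcal T_{ij}|\le Ce^{2\epsilon[\partial(i)+\partial(j)]}.
$$
For a minor of order $m$, Hadamard's inequality adds a factor $(Cm)^{m/2}$. At most four sites share a value of $\partial$, so $\|I\|\ge|I\triangle O|^2/8$. This factor can therefore be absorbed into the exponential, which proves Eq. (B1).

The bound (B1), with $d_n^2$ in place of $d_n$, passes to the block symbol $\mathrm{diag}(\lambda,-\tilde\lambda)$. It survives conjugation by $W=(\sigma^x+\sigma^z)/\sqrt2$, because in the Cauchy-Binet expansion $W$ mixes only sites at which exactly one of the two components is selected. It also survives conjugation by $\mathrm{diag}((-z)^\ell,1)$, which shifts indices. Hence it holds for $\Phi_0=\Phi|_{a=b=0}$.

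### 3. Analytic multipliers

Let $U$ range over a compact family of functions analytic near the circle, with $U_0=0$. For large $n$, the determinants $D_n[e^U]$ are bounded, and the $n\times n$ Toeplitz matrices of $e^{U(e^{\pm\delta}z)}$ have uniformly bounded inverses for small $\delta>0$ [21].

Conjugating by $\mathrm{diag}(e^{\pm\delta j})$ shows that the entries of $T_n(e^U)^{-1}\big((e^U)_{i-j}\big)_{i\in O,\,j\notin O}$ are $O(e^{-\delta|i-j|})$. For these entries $|i-j|\ge\partial(i)+\partial(j)$. Hadamard's inequality then gives
$$
\left|\det\big((e^U)_{i-j}\big)_{i\in O,\,j\in I}\right|\le Ce^{-\delta\|I\|/2},\tag{B2}
$$
and likewise with rows and columns exchanged.

We apply the Cauchy-Binet formula to $e^U\cdot(-z)^{-q}\lambda$ and to $\Phi=\mathrm{diag}(e^\chi,1)\,\Phi_0\,\mathrm{diag}(e^{-\chi},1)$, using Eqs. (B1) and (B2) with $\epsilon=\delta/4$. The remaining sums obey
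$$
\sum_Ie^{-\delta\|I\|/4}\le\prod_j\left(1+e^{-\delta\partial(j)/4}\right),
$$
which is bounded in $n$. Therefore $D_n[(-z)^{-q}\lambda e^U]=O(d_n)$ and $D_n[\Phi]=O(d_n^2)$, locally uniformly in $U$ and in $(a,b)$, respectively. With Eq. (4), these are the two bounds used in Sec. III B.
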